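\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{Data driven choice of the resample size for arbitrary statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Resampling $m$ out of $n$ observations repairs many failures of the bootstrap, but the accuracy of the result depends strongly on $m$. The known rate guarantees for data driven choices of $m$ require structural information on the statistic, such as an Edgeworth expansion. We construct rules that need no such information. For an arbitrary statistic and at every fixed distribution, they match each rate from a countable scale that is attained by one of countably many resampling schemes. The loss is a constant factor at any prescribed confidence level, or an arbitrarily slowly growing factor with probability tending to one. We also prove that these qualifications cannot be removed: an exact oracle inequality is impossible, already for the sample median. The rules combine Lepski's method with a validation of error bounds on short blocks of data, and they also apply to block lengths for mixing sequences.
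\end{abstract}

\section{Introduction}

The bootstrap \cite{efron} is the standard general method for approximating the distribution of a statistic from the sample itself. For smooth statistics it is more accurate than the normal approximation \cite{hall}, but it is inconsistent in problems as simple as estimating a mean with infinite variance \cite{athreya} or a parameter on a boundary \cite{andrews}. The usual remedy is to resample only $m<n$ observations, either with replacement \cite{bgz} or without \cite{pr}.

The consistency of these methods has been well understood since the 1990s. Politis and Romano \cite{pr} proved that subsampling works essentially as soon as the normalized statistic has a limit law, and the monograph \cite{prw} treats many dependent settings. Their accuracy is a more delicate matter. To be precise, let $R_n(X_1,\dots,X_n,\theta)$ be a root, for instance $\tau_n(\hat\theta_n-\theta)$, and let $J_n$ be its distribution function. The $m$ out of $n$ estimators of $J_n$ are
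\begin{equation}\label{moon}
y\longmapsto \PP^*\big[R_m(X_1^*,\dots,X_m^*,\hat\theta_n)\le y\big],
\end{equation}
where the $X_i^*$ are drawn from the sample. We write $B_{n,m}$ for \eqref{moon} when they are drawn with replacement and $S_{n,m}$ when they are drawn without. The best $m$ has order $n$ for the sample mean and order $n^{2/3}$ for the quantiles of a smooth density \cite{arcones}. In general it depends on both the statistic and the unknown distribution.

The problem, as formulated by G\"otze and Ra\v ckauskas \cite{gr}, is to select $m$ from the data so that the error is comparable to the smallest error available when the distribution is known. They study a proposal of Bickel, G\"otze and van Zwet which minimizes the distance between the bootstrap laws for two neighboring sizes, under additional conditions on the bias and the stochastic error. Bickel and Sakov \cite{bs} give sufficient conditions for the consistency of a rule of this type and derive its rate from Edgeworth type expansions. Other proposals, including the minimum volatility method of \cite{prw}, are compared in \cite{dl}. For time series, the selectors of the block length in \cite{hhj,nl} rely on a known power law for the optimal length. To our knowledge, no rule was known to achieve the rate of the best choice for general statistics, and it was not known whether such a rule can exist.

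In this paper we answer this question for rates at a fixed distribution. Fix a countable family of schemes and a countable family of rates. The first may contain $B_{n,m}$ and $S_{n,m}$ with $m=\lceil n^a\rceil$ for all rational $a\in[0,1]$, block bootstraps, and all the data driven rules just mentioned. The second may contain all rational powers of $n$ and $\log n$. We construct a rule which attains, at each distribution, every one of these rates that is attained by one of these schemes (Theorems \ref{thm:oracle} and \ref{thm:rates}). We assume no expansion, no smoothness, and not even the existence of a limit law. One must either allow a failure probability $\delta$, chosen in advance, or lose a factor that tends to infinity as slowly as one wishes. We show that one of these two losses is unavoidable (Theorem \ref{thm:lower}) and that countability is needed as well (Proposition \ref{prop:count}). In particular the literal form of the problem of \cite{gr} has a negative answer for general statistics.

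The construction rests on one observation. An error bound for a resampling scheme cannot be checked at the current sample size, but it can be checked at much smaller sizes. A bound which is claimed for \emph{all} sample sizes is therefore refuted eventually if it is false. The bounds that survive can replace the known variance bounds of Lepski's method \cite{lepski}. Evaluating a resampling method on short stretches of the data is an idea of Hall, Horowitz and Jing \cite{hhj}, who then extrapolate by means of the known power law. Enumerating hypotheses and discarding the refuted ones goes back to Gold \cite{gold} and, in statistics, to Cover \cite{cover}; see also \cite{dp}. What is new here is the combination of these ideas, which makes extrapolation unnecessary.

Section \ref{sec:proc} describes the procedure and Section \ref{sec:res} contains the results. The oracle inequality is derived in Section \ref{sec:proof}. We apply it to the choice of $m$ in Section \ref{sec:ill} and discuss its limits in Section \ref{sec:disc}. The remaining proofs are in the appendix.

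\section{Lepski's procedure for estimating a sampling distribution}\label{sec:proc}

We observe the first $n$ terms of a stationary sequence $(X_i)_{i\ge1}$ with values in a measurable space $\mathcal X$ and with law $P$. The parameter $\theta=\theta(P)$ belongs to a separable metric space $(\Theta,d_\Theta)$. A \emph{root} is a sequence of maps $R_k:\mathcal X^k\times\Theta\to\R$ which are measurable in the first argument and continuous in the second. This covers studentized statistics and norms of estimation errors. We denote by $J_k$ the distribution function of $R_k(X_1,\dots,X_k,\theta)$ and we use the Kolmogorov distance $d(F,G)=\sup_y|F(y)-G(y)|$.

A \emph{scheme} is a sequence $A=(A_k)_{k\ge1}$, where $A_k$ maps $\mathcal X^k$ to the distribution functions on $\R$ and $x\mapsto A_k(x)(y)$ is measurable for each $y$. When no argument is shown, $A_k$ stands for $A_k(X_1,\dots,X_k)$. We make two assumptions.

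\begin{itemize}
\item[(H1)] We know estimators $\hat\theta_n$ and positive numbers $\eta_n\to0$ such that $\PP[d_\Theta(\hat\theta_n,\theta)<\eta_n]\to1$.
\item[(H2)] We know numbers $a_j\in[0,1]$ with $a_j\to0$ such that the strong mixing coefficients of $(X_i)$ satisfy $\alpha(j)\le C_Pa_j$ for all $j\ge1$ and some finite $C_P$.
\end{itemize}
Here $\alpha(j)$ is the supremum of $|\PP[E\cap F]-\PP[E]\PP[F]|$ over $s\ge1$, $E\in\sigma(X_i:i\le s)$ and $F\in\sigma(X_i:i\ge s+j)$. Both $\eta_n$ and $a_j$ may decrease arbitrarily slowly. For independent observations (H2) holds with $a_j=0$. If $\tau_nd_\Theta(\hat\theta_n,\theta)$ is tight for a known $\tau_n\to\infty$, as is usually assumed for subsampling, then (H1) holds with $\eta_n=\tau_n^{-1/2}$.

\subsection{Lepski's procedure}

In its classical form, Lepski's method compares estimators in pairs and accepts a difference when it can be explained by known bounds on their random errors. For an arbitrary statistic we have no useful bounds of this kind, so we list all the bounds that might hold.

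A \emph{claim} is a triple $c=(A,r,p)$, where $A$ is a scheme and $r=(r_k)$, $p=(p_k)$ are deterministic sequences with $r_k\ge0$ and $p_k\in[0,1]$. It is \emph{true} at $P$ if
\begin{equation}\label{claim}
\PP\big[d(A_k,J_k)>r_k\big]\le p_k\qquad\text{for every }k\ge1,
\end{equation}
and \emph{false} otherwise. Fix a list of claims $c_j=(A^{(j)},r^{(j)},p^{(j)})$, $j\ge1$. The estimator $\hat J_n$ is defined in three steps.

\begin{enumerate}
\item Apply the test of Section \ref{sec:test} to $c_1,\dots,c_n$.
\item Go through the indices that pass the test in increasing order. Keep $j$ if
\begin{equation}\label{compat}
d\big(A^{(i)}_n,A^{(j)}_n\big)\le r^{(i)}_n+r^{(j)}_n\qquad\text{for every index $i<j$ already kept.}
\end{equation}
\item Let $\hat\jmath$ be the first kept index at which $r_n^{(j)}$ is smallest among the kept indices, and put $\hat J_n=A_n^{(\hat\jmath)}$. If no index is kept, put $\hat\jmath=1$.
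\end{enumerate}

The first step eventually removes any given false claim. At every sample size there may still be false claims, far down the list, which have not yet been refuted. The second step prevents them from doing much harm.

\subsection{Validation of error bounds on short blocks}\label{sec:test}

Define
\[
L=L_n=\lfloor\sqrt n\rfloor,\qquad v_n=\frac1L\Big(1+\sum_{j=1}^{L-1}a_j\Big),\qquad \varepsilon_n=v_n^{1/5},\qquad K_n=\lfloor1/\varepsilon_n\rfloor .
\]
We have $1/L\le v_n\le1$ and $v_n\to0$, so that $1\le K_n\le L$ and $K_n\to\infty$. For $k\le L$ the sample contains the $L$ blocks
\[
Y_{k,l}=(X_{(l-1)k+1},\dots,X_{lk}),\qquad l=1,\dots,L.
\]
Since $\theta$ is unknown and $J_k$ may have atoms, we enclose $J_k$ in a band rather than estimate it. For $t\in\Theta$ and $\eta>0$ let
\[
\underline R_k(x,t,\eta)=\inf_{d_\Theta(s,t)<\eta}R_k(x,s),\qquad 
\overline R_k(x,t,\eta)=\sup_{d_\Theta(s,t)<\eta}R_k(x,s).
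\]
These functions take values in $[-\infty,\infty]$. They are measurable in $(x,t)$ because $s$ can be restricted to a countable dense set. The edges of the band are
\[
\overline J_k(y)=\frac1L\sum_{l=1}^L\one\{\underline R_k(Y_{k,l},\hat\theta_n,\eta_n)\le y\},\qquad
\underline J_k(y)=\frac1L\sum_{l=1}^L\one\{\overline R_k(Y_{k,l},\hat\theta_n,\eta_n)\le y\},
\]
and for a distribution function $G$ we put
\[
\hat d_k(G)=\sup_{y\in\Q}\max\big\{G(y)-\overline J_k(y),\ \underline J_k(y)-G(y)\big\}-\varepsilon_n .
\]
The claim $(A,r,p)$ \emph{passes the test} if
\begin{equation}\label{test}
\frac1L\sum_{l=1}^L\one\big\{\hat d_k(A_k(Y_{k,l}))>r_k\big\}\le p_k+\varepsilon_n\qquad\text{for all }k\le K_n .
\end{equation}

\begin{prop}\label{prop:test}
Assume (H1) and (H2), and fix a claim. As $n\to\infty$, the probability that it passes the test tends to $1$ if it is true, and to $0$ if it is false.
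\end{prop}

\noindent The proof is given in Appendix \ref{app:test}.

\section{Results}\label{sec:res}

Our first result is an oracle inequality for an arbitrary list of claims. Let $\mathcal T_j$ be the set of indices $i\le j$ such that $c_i$ is true at $P$, and let
\[
\pi_n(j)=\PP\Big[\,d(A^{(i)}_n,J_n)>r^{(i)}_n\ \text{ for some }i\in\mathcal T_j\Big]\le\sum_{i\in\mathcal T_j}p_n^{(i)} .
\]

\begin{thm}\label{thm:oracle}
Assume (H1) and (H2). For every fixed $j$ with $\mathcal T_j\neq\emptyset$, with probability at least $1-\pi_n(j)-o(1)$,
\[
d(\hat J_n,J_n)\le3\min_{i\in\mathcal T_j}r_n^{(i)} .
\]
\end{thm}

Neither the position of a claim in the list nor the size of the test error $\varepsilon_n$ enters the bound on the distance. This is why very fast rates can be preserved by a test as crude as \eqref{test}. Two choices of the list give the main result.

\begin{thm}\label{thm:rates}
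Let $\mathcal A$ be a countable family of schemes and $\mathcal R$ a countable family of positive sequences.
\begin{itemize}
\item[(a)] For every $\delta\in(0,1)$ there is a rule $\hat J_n$, selecting a member of $\mathcal A$, with the following property for every $P$ satisfying (H1) and (H2), every $A\in\mathcal A$ and every $\rho\in\mathcal R$. If $d(A_n,J_n)=O_P(\rho_n)$, then for some finite $C$
\begin{equation}\label{ratea}
\limsup_{n\to\infty}\PP\big[d(\hat J_n,J_n)>C\rho_n\big]\le\delta .
\end{equation}
If $d(A_n,J_n)=o_P(\rho_n)$, then \eqref{ratea} holds for every $C>0$.
\item[(b)] For every sequence $1\le w_n\to\infty$ there is a rule $\hat J_n$, selecting a member of $\mathcal A$, with the following property for all such $P$, $A$ and $\rho$. If $\E\, d(A_n,J_n)=O(\rho_n)$, then
\begin{equation}\label{rateb}
\PP\big[d(\hat J_n,J_n)>w_n\rho_n\big]\longrightarrow0 .
\end{equation}
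If $\PP[d(A_n,J_n)>\epsilon]=O(1/w_n)$ for every $\epsilon>0$, then $d(\hat J_n,J_n)\to0$ in probability.
\end{itemize}
\end{thm}

We call these rule (a) and rule (b). They do not depend on $P$. The next proposition shows that rule (b) can be made consistent in the setting of Politis and Romano, however slowly $J_n$ converges.

\begin{prop}\label{prop:pr}
Let $\Theta=\R$ and $R_n(\cdot,t)=\tau_n(\hat\theta_n-t)$ with known positive $\tau_n\to\infty$. There is a subsampling scheme $\tilde S$ such that, whenever the $X_i$ are i.i.d.\ and $J_n$ converges weakly to a continuous distribution function, $\PP[d(\tilde S_n,J_n)>\epsilon]=O(1/n)$ for every $\epsilon>0$. Hence rule (b) is consistent for all these distributions if $\tilde S\in\mathcal A$ and $w_n\le n$.
\end{prop}

We turn to optimality, for which the sample median suffices. For $\beta\in(0,1]$ let $\mathcal F_\beta$ be the set of even probability densities supported on $[-1,1]$ whose restriction to $[-1,1]$ is $\beta$-H\"older and takes values in $[1/4,3/4]$. Let the $X_i$ be i.i.d.\ with density $f\in\mathcal F_\beta$, let $\theta=0$ be their median, and take
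\begin{equation}\label{median}
\hat\theta_n=X_{(\lceil n/2\rceil)},\qquad R_n(X_1,\dots,X_n,t)=\sqrt n\,(\hat\theta_n-t).
\end{equation}
We write $\Phi$ and $\varphi$ for the standard normal distribution function and density. For smooth densities the orders in the following bound are classical \cite{fr,arcones}. We need it in expectation and for H\"older densities, so we include a proof.

\begin{prop}\label{prop:median}
For $f\in\mathcal F_\beta$ there is a constant $C_f$ such that, for all $1\le m\le n$,
\[
\sup_y|J_n(y)-\Phi(2f(0)y)|\le C_f\,n^{-\beta/2},\qquad
\E\, d(B_{n,m},J_n)\le C_f\big(m^{-\beta/2}+m^{1/4}n^{-1/2}\big).
\]
\end{prop}

Thus Efron's bootstrap $B_{n,n}$ has expected error $O(n^{-1/4})$ on $\mathcal F_{1/2}$, and $B_{n,\lceil n^{2/3}\rceil}$ has expected error $O(n^{-1/3})$ on the smaller set $\mathcal F_1$. No estimator, whether or not it uses resampling, combines these two rates exactly.

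\begin{thm}\label{thm:lower}
Consider the root \eqref{median}. Let $\tilde J_n$ be any estimator such that $d(\tilde J_n,J_n)=o_P(n^{-1/4})$ for every $f\in\mathcal F_1$. Then there are $f\in\mathcal F_{1/2}$ and integers $n_j\to\infty$ such that, under $f$,
\[
n_j^{1/4}\,d(\tilde J_{n_j},J_{n_j})\longrightarrow\infty\qquad\text{in probability.}
\]
In particular, no estimator satisfies
\[
d(\tilde J_n,J_n)=O_P\Big(\min\big\{\E\, d(B_{n,n},J_n),\ \E\, d(B_{n,\lceil n^{2/3}\rceil},J_n)\big\}\Big)\qquad\text{for every }f\in\mathcal F_{1/2}.
\]
\end{thm}

Take for $\mathcal A$ these two schemes and for $\mathcal R$ the two rates. Theorem \ref{thm:lower} shows that no single rule satisfies (a) for all $\delta$, and that the factor $w_n$ in (b) cannot be replaced by a constant, even one depending on $P$. It also shows that no rule satisfies both (a) and (b) when $w_n=o(n^{1/12})$. A similar dependence of the procedure on the confidence level is known in mean estimation \cite{dllo}.

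Finally, countability cannot be dropped from Theorem \ref{thm:rates}.

\begin{prop}\label{prop:count}
There are a root, a family $(P_\omega)$ of i.i.d.\ laws satisfying (H1), and a constant $C$, with the following properties.
\begin{itemize}
\item[(i)] For every $\omega$ there is a deterministic sequence $m_n$ with $\E\, d(S_{n,m_n},J_n)\le Cn^{-1/4}$ for all $n$.
\item[(ii)] There are two distribution functions $H,H'$ with $\min\{d(H,J_n),d(H',J_n)\}\le C/n$ for all $\omega$ and $n$.
\item[(iii)] For every estimator $\tilde J_n$ there is $\omega$ such that $\limsup_n\PP[d(\tilde J_n,J_n)\ge1/6]\ge1/8$.
\end{itemize}
\end{prop}

By (i) and (iii), no rule competes with all sequences $m_n$, even at the level of consistency. By (ii) and (iii), no rule competes with two fixed schemes for all rate sequences.

\section{Proofs of Theorems \ref{thm:oracle} and \ref{thm:rates}}\label{sec:proof}

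\begin{proof}[Proof of Theorem \ref{thm:oracle}]
Let $n\ge j$ and consider the event on which
\begin{itemize}
\item the indices $i\le j$ that pass the test are exactly those of $\mathcal T_j$, and
\item $d(A_n^{(i)},J_n)\le r_n^{(i)}$ for every $i\in\mathcal T_j$.
\end{itemize}
By Proposition \ref{prop:test}, applied to the $j$ fixed claims $c_1,\dots,c_j$, this event has probability at least $1-\pi_n(j)-o(1)$. On it, any two indices of $\mathcal T_j$ satisfy the inequality in \eqref{compat}, by the triangle inequality through $J_n$. The decision to keep an index depends only on the smaller indices, so every $i\in\mathcal T_j$ is kept.

Any two kept indices satisfy the inequality in \eqref{compat}, and $\hat\jmath$ has the smallest radius among them. Hence for $i\in\mathcal T_j$,
\[
d(\hat J_n,J_n)\le d\big(A_n^{(\hat\jmath)},A_n^{(i)}\big)+d\big(A_n^{(i)},J_n\big)\le r_n^{(\hat\jmath)}+2r_n^{(i)}\le3r_n^{(i)}.
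\]
This argument does not require the selected claim to be true.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
(a) Number the schemes of $\mathcal A$ by $s=1,2,\dots$. For the scheme with number $s$, for $\rho\in\mathcal R$, a rational $c>0$ and an integer $N\ge1$, form the claim with
\[
r_k=1\ \ (k<N),\qquad r_k=c\rho_k\ \ (k\ge N),\qquad p_k=\delta2^{-s}.
\]
List these countably many claims in any order. Fix $j$ and $n$. The events $\{d(A_n^{(i)},J_n)>r_n^{(i)}\}$, for those $i\in\mathcal T_j$ that concern scheme number $s$, are nested. Their union is one of them, so it has probability at most $\delta2^{-s}$. Summing over $s$ gives $\pi_n(j)\le\delta$.

Since $d\le1$, the requirement \eqref{claim} is automatic for $k<N$. If $d(A_n,J_n)=O_P(\rho_n)$, the claim above is therefore true for some $c$ and $N$, and Theorem \ref{thm:oracle} gives \eqref{ratea} with $C=3c$. If $d(A_n,J_n)=o_P(\rho_n)$, then for every $c$ it is true for some $N$.

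(b) List all the claims $(A,r,p)$ in which $A\in\mathcal A$, $p_k=\min\{1,N/w_k\}$ for an integer $N\ge1$, and $r$ is either a positive rational constant or $r_k=w_k\rho_k/3$ with $\rho\in\mathcal R$. For fixed $j$ we have $\pi_n(j)\le\sum_{i\le j}p_n^{(i)}\to0$. If $\E\, d(A_k,J_k)\le C\rho_k$ for all $k$, Markov's inequality shows that the claim with $r_k=w_k\rho_k/3$ and $N\ge3C$ is true, and Theorem \ref{thm:oracle} gives \eqref{rateb}. Under the last hypothesis of (b), the claim with any given constant radius is true for $N$ large enough, and consistency follows in the same way.
\end{proof}

\section{Illustration}\label{sec:ill}

\subsection{Application to the choice of $m$}

Let $\mathcal A$ consist of the schemes $B_{n,\lceil n^a\rceil}$ and $S_{n,\lceil n^a\rceil}$ for $a\in\Q\cap[0,1]$, and let $\mathcal R$ consist of the rational powers of $n$. The rules then select a resample size together with a mode of resampling. An expansion of the error typically leads to a bound by a sum of monomials in $n$ and $m$. In that case the rules compete with \emph{all} values of $m$, without knowing the expansion or even that there is one.

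\begin{cor}\label{cor:m}
Assume (H1) and (H2). Suppose that $\E\, d(B_{n,m},J_n)\le C\,\Psi(n,m)$ for all $1\le m\le n$, or that the same holds for $S_{n,m}$, where
\[
\Psi(n,m)=\sum_{i=1}^In^{s_i}m^{t_i}
\]
and $C$, $I$, $s_i$, $t_i$ are unknown and may depend on $P$. If the exponents are rational, then \eqref{ratea} holds for rule (a), and \eqref{rateb} for rule (b), with $\rho_n=\min_{1\le m\le n}\Psi(n,m)$. For real exponents, they hold with $\rho_n=n^\epsilon\min_m\Psi(n,m)$ for every $\epsilon>0$.
\end{cor}

\begin{proof}
Let $e(a)=\max_i(s_i+at_i)$ and $e_*=\min_{0\le a\le1}e(a)$. Then $\min_m\Psi(n,m)\ge n^{e_*}$ and $\Psi(n,\lceil n^a\rceil)=O(n^{e(a)})$. If the exponents are rational, the piecewise affine function $e$ attains its minimum at a rational point and $e_*$ is rational. In general there are rational $a$ and $\gamma$ with $e(a)\le\gamma\le e_*+\epsilon$. Apply Theorem \ref{thm:rates} to this $a$ and to the rate $n^{e_*}$ or $n^\gamma$.
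\end{proof}

The family $\mathcal A$ can be enlarged at no cost in the rates. Adding the rules of \cite{gr,bs,prw}, or the extrapolated estimators of \cite{bgz}, gives a rule that inherits every rate in $\mathcal R$ at which one of them estimates $J_n$. Rates stated for the limit law $J$ carry over when $d(J_n,J)$ is at most of the same order. Under (H2), adding the block bootstraps of \cite{kunsch} with block lengths $\lceil n^a\rceil$ gives the analogue of Corollary \ref{cor:m} for the block length, with the same proof.

\subsection{Illustration on the sample median}

For the root \eqref{median} and $f\in\mathcal F_\beta$, assumption (H1) holds with $\eta_n=n^{-1/4}$, and Proposition \ref{prop:median} gives $\Psi(n,m)=m^{-\beta/2}+m^{1/4}n^{-1/2}$. The minimum of this bound has order
\[
n^{-\beta/2}\ \text{ at }m=n\quad\text{if }\beta\le\tfrac12,\qquad\qquad
n^{-\beta/(2\beta+1)}\ \text{ at }m\asymp n^{2/(2\beta+1)}\quad\text{if }\beta\ge\tfrac12 .
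\]
By Corollary \ref{cor:m}, rule (a) attains this order with asymptotic probability at least $1-\delta$ for every rational $\beta$, with no logarithmic factor. For real $\beta$ it attains the same exponent. Rule (b) does so with probability tending to one, up to the factor $w_n$. Neither rule uses $\beta$, or the fact that the statistic is a median.

\section{Discussion}\label{sec:disc}

Theorems \ref{thm:rates} and \ref{thm:lower} and Proposition \ref{prop:count} describe how closely the best resampling scheme can be matched when nothing is known about the statistic. Countably many schemes and rates can be matched simultaneously, with either a prescribed failure probability or an arbitrarily slow loss. The exact oracle inequality fails.

All our guarantees are asymptotic and hold at a fixed distribution, like the consistency theorem of \cite{pr}. They are not uniform in $P$: a false claim may be violated for the first time at a very large $k$, and it is removed only when $K_n$ exceeds that value. Uniformity is a real restriction in this area, since subsampling itself can fail to be uniformly valid \cite{ag} and uniform adaptation has a logarithmic price in related problems \cite{lepski,bl}.

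We make no claim about performance at moderate sample sizes. The test was chosen for the simplicity of its analysis, and for independent data it only looks at blocks of length up to about $n^{1/10}$. It would be useful to design sharper tests and good orderings of the claims, and to obtain finite sample bounds over classes in which the false claims fail early.

\appendix
\section{Appendix: Proofs}

The letter $C$ denotes constants that may change from line to line. We use the Dvoretzky--Kiefer--Wolfowitz inequality \cite{massart}: the empirical distribution function $\hat G$ of $N$ independent variables with distribution function $G$ satisfies
\begin{equation}\label{dkw}
\PP[d(\hat G,G)>t]\le2e^{-2Nt^2},\qquad\text{and hence}\qquad \E\, d(\hat G,G)\le CN^{-1/2}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:test}}\label{app:test}

We start with a uniform law of large numbers for the blocks.

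\begin{lem}\label{lem:gc}
Assume (H2). Let $k\le L$ and let $g:\mathcal X^k\to[-\infty,\infty]$ be measurable. Then
\[
\PP\Big[\sup_{y\in\R}\Big|\frac1L\sum_{l=1}^L\one\{g(Y_{k,l})\le y\}-\PP[g(Y_{k,1})\le y]\Big|>\varepsilon_n\Big]\le C\varepsilon_n^2 ,
\]
where $C$ depends only on $C_P$.
\end{lem}

\begin{proof}
For $l<l'$, the first index of $Y_{k,l'}$ exceeds the last index of $Y_{k,l}$ by at least $l'-l$. For any measurable $E\subset\mathcal X^k$ it follows that
\[
\operatorname{Var}\Big[\frac1L\sum_{l=1}^L\one\{Y_{k,l}\in E\}\Big]\le\frac1L\Big(\frac14+2\sum_{j=1}^{L-1}\alpha(j)\Big)\le Cv_n .
\]
Let $q=\lceil2/\varepsilon_n\rceil\le3/\varepsilon_n$, and let $y_i\in[-\infty,\infty]$ be the $(i/q)$-quantile of $g(Y_{k,1})$, for $1\le i<q$. Suppose that the empirical frequencies of all the sets $\{g\le y_i\}$ and $\{g<y_i\}$ are within $\varepsilon_n/2$ of their probabilities. By monotonicity, the supremum in the statement is then at most $\varepsilon_n/2+1/q\le\varepsilon_n$. By Chebyshev's inequality the supposition fails with probability at most $Cqv_n/\varepsilon_n^2\le C\varepsilon_n^2$.
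\end{proof}

Fix a claim $(A,r,p)$ and let $\Omega_n=\{d_\Theta(\hat\theta_n,\theta)<\eta_n\}$, so that $\PP[\Omega_n]\to1$.

\medskip\noindent\emph{True claims.}
Apply Lemma \ref{lem:gc} to the functions $R_k(\cdot,\theta)$ and $d(A_k(\cdot),J_k)$, for all $k\le K_n$. The $2K_n$ exceptional events have total probability at most $C\varepsilon_n\to0$. We work on $\Omega_n$ and outside these events. For every $x$,
\[
\underline R_k(x,\hat\theta_n,\eta_n)\le R_k(x,\theta)\le\overline R_k(x,\hat\theta_n,\eta_n),
\]
so $\overline J_k\ge J_k-\varepsilon_n$ and $\underline J_k\le J_k+\varepsilon_n$. Consequently $\hat d_k(G)\le d(G,J_k)$ for all $G$ simultaneously. The left side of \eqref{test} is then at most
\[
\frac1L\sum_{l=1}^L\one\{d(A_k(Y_{k,l}),J_k)>r_k\}\le\PP[d(A_k,J_k)>r_k]+\varepsilon_n\le p_k+\varepsilon_n ,
\]
and the claim passes.

\medskip\noindent\emph{False claims.}
Fix $k$ with $\PP[d(A_k,J_k)>r_k]>p_k$, and write $Y=Y_{k,1}$. For $\eta>0$ define
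\[
J^+_\eta(y)=\PP[\underline R_k(Y,\theta,\eta)\le y],\qquad J^-_\eta(y)=\PP[\overline R_k(Y,\theta,\eta)\le y],
\]
\[
D_\eta(G)=\sup_{y\in\Q}\max\big\{G(y)-J_\eta^+(y),\ J^-_\eta(y)-G(y)\big\}-2\eta .
\]
The root is continuous in its second argument. Hence, as $\eta\downarrow0$, $J_\eta^+(y)$ decreases to $J_k(y)$, and $J_\eta^-(y)$ increases to a limit which is at least $J_k(y-)$. Thus $D_\eta(G)$ increases to a limit which is at least
\[
\sup_{y\in\Q}\max\big\{G(y)-J_k(y),\ J_k(y-)-G(y)\big\}=d(G,J_k).
\]
The equality follows by approaching any real point from the right through rationals. By monotone convergence we can fix $\eta>0$ such that
\[
p':=\PP[D_\eta(A_k)>r_k]>p_k .
\]

Take $n$ so large that $K_n\ge k$, $2\eta_n\le\eta$, $\varepsilon_n\le\eta$ and $2\varepsilon_n<p'-p_k$. Apply Lemma \ref{lem:gc} to the three functions $\underline R_k(\cdot,\theta,\eta)$, $\overline R_k(\cdot,\theta,\eta)$ and $D_\eta(A_k(\cdot))$. We work on $\Omega_n$ and outside the three exceptional events. The ball of center $\hat\theta_n$ and radius $\eta_n$ lies in the ball of center $\theta$ and radius $\eta$. Therefore $\overline J_k\le J_\eta^++\varepsilon_n$ and $\underline J_k\ge J_\eta^--\varepsilon_n$, which gives $\hat d_k(G)\ge D_\eta(G)$ for all $G$. The left side of \eqref{test} is then at least $p'-\varepsilon_n>p_k+\varepsilon_n$, and the claim does not pass. \qed

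\subsection{Proof of Proposition \ref{prop:pr}}

Choose integers $b=b_n\le L$ with $b_n\to\infty$ and $\tau_b/\tau_L\to0$. This is possible because $\tau_L\to\infty$. Let $\tilde\theta$ be a median of $\hat\theta_L(Y_{L,1}),\dots,\hat\theta_L(Y_{L,L})$, and let $\tilde S_n$ be the empirical distribution function of the variables $\tau_b(\hat\theta_b(Y_{b,l})-\tilde\theta)$, $l\le L$.

Let $J$ be the continuous limit of $J_n$. By tightness there is $M$ such that $\PP[\tau_k|\hat\theta_k-\theta|>M]\le1/4$ for all $k$. Hoeffding's inequality gives $|\tilde\theta-\theta|\le M/\tau_L$ with probability at least $1-e^{-L/8}$. We have $\tilde S_n(y)=S^\circ(y+\tau_b(\tilde\theta-\theta))$, where $S^\circ$ is the empirical distribution function of $L$ independent variables with distribution function $J_b$. On the event just described,
\[
d(\tilde S_n,J_n)\le d(S^\circ,J_b)+d(J_b,J)+\sup_{|y-y'|\le M\tau_b/\tau_L}|J(y)-J(y')|+d(J,J_n).
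\]
The last three terms are deterministic. They tend to zero because $J$ is uniformly continuous and the convergence to a continuous distribution function is uniform. By \eqref{dkw}, for large $n$,
\[
\PP[d(\tilde S_n,J_n)>\epsilon]\le e^{-L/8}+2e^{-L\epsilon^2/2}=O(1/n).
\]
Assumption (H1) holds with $\eta_n=\tau_n^{-1/2}$, so the last assertion follows from Theorem \ref{thm:rates}(b). \qed

\subsection{Proof of Proposition \ref{prop:median}}

Let $F$ be the distribution function of $f$, let $F_n$ be the empirical one, and put $G_m(u)=\PP[\mathrm{Bin}(m,u)\ge m/2]$. Then
\begin{equation}\label{exact}
J_n(y)=G_n\big(F(y/\sqrt n)\big),\qquad B_{n,m}(y)=G_m\big(F_n(\hat\theta_n+y/\sqrt m)\big).
\end{equation}
We use two elementary bounds:
\begin{align}
|G_m(1/2+s)-\Phi(2\sqrt m\,s)|&\le Cm^{-1/2} &&(|s|\le1/2),\label{be}\\
|\Phi(z')-\Phi(z)|&\le C\,\frac{|z'-z|}{1+|z|} &&(z,z'\in\R).\label{lip}
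\end{align}
To prove \eqref{be}, let $z=2\sqrt m\,s$. For $|s|\le1/4$ the Berry--Esseen theorem gives $G_m(1/2+s)=\Phi(z/\sqrt{1-4s^2})+O(m^{-1/2})$, and $|\Phi(z/\sqrt{1-4s^2})-\Phi(z)|\le C|z|^3\varphi(z)/m$. For $|s|>1/4$, monotonicity shows that both terms in \eqref{be} are within $Cm^{-1/2}$ of $\one\{s>0\}$. The bound \eqref{lip} follows from the mean value theorem if $|z|\le1$ or $|z'-z|\le|z|/2$. Otherwise $|z'-z|/(1+|z|)\ge1/4$ and it is trivial.

\medskip\noindent\emph{The approximation term.}
Put $u_t(y)=F(t+y/\sqrt m)-F(t)$. We claim that for every real $t$,
\begin{equation}\label{bias}
\sup_y\big|\Phi(2\sqrt m\,u_t(y))-\Phi(2f(0)y)\big|\le C_f\big(|t|^\beta+m^{-\beta/2}\big).
\end{equation}
We may assume $|t|\le1/2$. If $|y|\le\sqrt m/2$, then $\sqrt m\,u_t(y)=y\bar f$, where $\bar f\ge1/4$ is an average of $f$ and $|\bar f-f(0)|\le C_f(|t|^\beta+|y|^\beta m^{-\beta/2})$. The difference in \eqref{bias} is at most $2|y|\varphi(y/2)|\bar f-f(0)|$, which has the required size. If $|y|>\sqrt m/2$, both arguments of $\Phi$ have the sign of $y$ and modulus at least $\sqrt m/4$, so the difference is at most $Cm^{-1/2}$. This proves \eqref{bias}. Taking $t=0$ and $m=n$, and using \eqref{exact} and \eqref{be}, we obtain the first inequality of the proposition.

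\medskip\noindent\emph{The random term.}
Let $\Gamma_n$ be the empirical distribution function of the uniform variables $F(X_i)$, and let $\xi(s)=\Gamma_n(s)-s$. Put $V=F(\hat\theta_n)-1/2$. The variable $F(\hat\theta_n)$ has the beta law with parameters $\lceil n/2\rceil$ and $n+1-\lceil n/2\rceil$, so $\E V^2\le1/n$. Also $|\hat\theta_n|\le4|V|$. Almost surely $F_n=\Gamma_n\circ F$ and $0\le F_n(\hat\theta_n)-1/2\le1/(2n)$. Writing $u=u_{\hat\theta_n}(y)$, we get
\[
F_n(\hat\theta_n+y/\sqrt m)=\tfrac12+u+\Delta,\qquad
|\Delta|\le\big|\xi(\tfrac12+V+u)-\xi(\tfrac12+V)\big|+\frac1{2n}.
\]

The process $\xi(s)/(1-s)$ is a martingale on $[0,1)$, so Doob's inequality gives $\E\sup_{s\le h}\xi(s)^2\le8h/n$ for $h\le1/2$. By the symmetries of the uniform law,
\[
\E\sup_{|s|\le\min\{h,1/2\}}\big|\xi(\tfrac12+s)-\xi(\tfrac12)\big|^2\le Ch/n\qquad\text{for all }h>0 .
\]
Define
\[
W=\sup_{|s|\le1/2}\frac{|\xi(1/2+s)-\xi(1/2)|}{m^{-1/2}+|s|}.
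\]
Splitting the range of $|s|$ at the points $2^jm^{-1/2}$, $j\ge0$, we find
\[
(\E W^2)^{1/2}\le C\sum_{j\ge0}\frac{(2^jm^{-1/2}/n)^{1/2}}{2^jm^{-1/2}}\le Cm^{1/4}n^{-1/2}.
\]
Moreover $|\Delta|\le W(2m^{-1/2}+2|V|+|u|)+1/(2n)$. By \eqref{lip}, uniformly in $y$,
\[
\big|\Phi(2\sqrt m(u+\Delta))-\Phi(2\sqrt m\,u)\big|\le C\,\frac{\sqrt m\,|\Delta|}{1+2\sqrt m\,|u|}\le CW\big(1+\sqrt m\,|V|\big)+\frac{C\sqrt m}{n}.
\]
Since $m\le n$, the Cauchy--Schwarz inequality bounds the expectation of the right side by $Cm^{1/4}n^{-1/2}$. Combine this with \eqref{exact}, \eqref{be}, and \eqref{bias} at $t=\hat\theta_n$, where $\E|\hat\theta_n|^\beta\le Cn^{-\beta/2}$. We obtain
\[
\E\sup_y|B_{n,m}(y)-\Phi(2f(0)y)|\le C_f\big(m^{-\beta/2}+m^{1/4}n^{-1/2}\big).
\]
Together with the first inequality of the proposition, this proves the second. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

The change of measure below is the superefficiency argument of \cite{lepski,bl}. We repeat it along a lacunary sequence of sample sizes, in the manner of \cite{devroye}, to obtain a single density.

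Put $T(f)=\Phi(2f(0))$ and $\tilde T_n=\tilde J_n(1)$. On $[1/4,3/4]$ the derivative of $z\mapsto\Phi(2z)$ lies in $[1/4,1]$. By the hypothesis and the first bound of Proposition \ref{prop:median},
\begin{equation}\label{super}
\tilde T_n-T(f)=o_P(n^{-1/4})\qquad\text{for every }f\in\mathcal F_1 .
\end{equation}
Let $\psi(x)=\frac12(\cos\pi x+\cos2\pi x)\one\{|x|\le1\}$. This function is even and $5$-Lipschitz on $\R$, with $\int\psi=0$ and $|\psi|\le\psi(0)=1$. In particular $|\psi(x)-\psi(x')|\le4|x-x'|^{1/2}$.

We construct densities $f_j\in\mathcal F_1$ and integers $n_j$ by induction, starting from $f_0=1/2$ on $[-1,1]$ and $n_0=1$. Given $f_{j-1}$ and $n_{j-1}$, define for each $n$
\[
b=4(j+2)n^{-1/4},\qquad h=(2^{j+2}b)^2,\qquad g(x)=b\,\psi(x/h).
\]
The $\frac12$-H\"older constant of $g$ is at most $4b/\sqrt h=2^{-j}$. Take $n$ so large that
\begin{equation}\label{small}
h\le1\qquad\text{and}\qquad b\le2^{-j-2}/n_{j-1}.
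\end{equation}
The amplitudes used so far then add up to at most $1/4$, so $f_{j-1}+g\in\mathcal F_1$. Furthermore
\[
\int\frac{g^2}{f_{j-1}}\le8b^2h=\frac{\kappa_j}n ,
\]
where $\kappa_j$ depends only on $j$. The likelihood ratio of $n$ observations from $f_{j-1}+g$ with respect to $f_{j-1}$ therefore has second moment at most $e^{\kappa_j}$. For the event $E_{j,n}=\{|\tilde T_n-T(f_{j-1})|>n^{-1/4}\}$, the Cauchy--Schwarz inequality and \eqref{super} give
\[
\PP_{f_{j-1}+g}[E_{j,n}]\le\big(e^{\kappa_j}\,\PP_{f_{j-1}}[E_{j,n}]\big)^{1/2}\longrightarrow0\qquad(n\to\infty).
\]
Choose $n=n_j>n_{j-1}$ such that \eqref{small} holds and this probability is at most $2^{-j}$. Set $f_j=f_{j-1}+g$. Then
\[
T(f_j)-T(f_{j-1})\ge b/4=(j+2)n_j^{-1/4}.
\]

The $f_j$ converge uniformly to a density $f$. Its $\frac12$-H\"older constant on $[-1,1]$ is at most $\sum_{j\ge1}2^{-j}=1$, so $f\in\mathcal F_{1/2}$. By \eqref{small}, $\|f-f_j\|_\infty\le2^{-j}/n_j$. Hence $|T(f)-T(f_j)|\le n_j^{-1/4}$, and the laws of $n_j$ observations under $f$ and $f_j$ are at total variation distance at most $2^{-j}$. It follows that $\PP_f[E_{j,n_j}]\le2^{1-j}$, and outside this event $|\tilde T_{n_j}-T(f)|\ge j\,n_j^{-1/4}$. Proposition \ref{prop:median} with $\beta=1/2$ now yields
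\[
\PP_f\big[d(\tilde J_{n_j},J_{n_j})\ge(j-C_f)\,n_j^{-1/4}\big]\ge1-2^{1-j},
\]
which is the first assertion.

An estimator satisfying the last display of the theorem would have error $O_P(n^{-1/3})$ on $\mathcal F_1$ and $O_P(n^{-1/4})$ on $\mathcal F_{1/2}$, by Proposition \ref{prop:median}. This contradicts the first assertion. \qed

\subsection{Proof of Proposition \ref{prop:count}}

Let $\nu_k=2^{2^k}$ for $k\ge1$. Given a sequence $\omega=(\omega_k)$ of zeros and ones, call the integers $\nu_k+\omega_k$ \emph{special}. Under $P_\omega$ an observation is a pair $(U,Z)$ of independent variables. The variable $U$ is uniform on $[0,1]$. The variable $Z$ takes each special value $s$ with probability $1/s$, and the value $0$ with the remaining probability. Let $\theta=0$ and
\[
\hat\theta_n=\min_{i\le n}U_i+\frac1n\one\{Z_i=n\text{ for some }i\le n\},\qquad R_n(\cdot,t)=n(\hat\theta_n-t).
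\]
We have $0\le\hat\theta_n$ and $\E\hat\theta_n\le2/n$, so (H1) holds with $\eta_n=n^{-1/2}$.

The root is the sum of two independent variables. The first is $n\min_iU_i$, which has a density bounded by $1$ and is within $C/n$ of the standard exponential law in Kolmogorov distance. The second is a Bernoulli variable, with parameter $1-(1-1/n)^n$ if $n$ is special and $0$ otherwise. Let $H$ be the standard exponential distribution function and $H'(y)=e^{-1}H(y)+(1-e^{-1})H(y-1)$. Then
\begin{equation}\label{twolaws}
d(J_n,H')\le C/n\ \text{ if $n$ is special},\qquad d(J_n,H)\le C/n\ \text{ otherwise},
\end{equation}
which proves (ii).

For (i) it is enough to consider $n\ge16$. If $n=\nu_k+\omega_k$ is special, take $m=\nu_{k-1}+\omega_{k-1}$. Otherwise take for $m$ a member of $\{\lceil\sqrt n\rceil,\lceil\sqrt n\rceil+1\}$ that is not special, which is possible because special integers are never consecutive. In both cases $\sqrt n/2\le m\le2\sqrt n$, and $d(J_m,J_n)\le C/m$ by \eqref{twolaws}. Write $S_{n,m}(y)=S^\circ(y+m\hat\theta_n)$, where $S^\circ$ is the subsampling distribution of $m\hat\theta_m$. The function $S^\circ$ is the average, over all permutations of the sample, of empirical distribution functions of $\lfloor n/m\rfloor$ independent variables with distribution function $J_m$. By \eqref{dkw} and the convexity of $d$, we have $\E\, d(S^\circ,J_m)\le C\sqrt{m/n}$. Since $J_m$ is $1$-Lipschitz,
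\[
\E\, d(S_{n,m},J_n)\le C\sqrt{m/n}+m\,\E\hat\theta_n+C/m\le Cn^{-1/4}.
\]

For (iii), let $n=\nu_k$ and compare two sequences $\omega$ that differ only in $\omega_k$. The integer $n$ is special for exactly one of them. As $d(H,H')\ge H(1)-H'(1)=(1-e^{-1})^2>1/3$, it follows from \eqref{twolaws} that the two functions $J_n$ are more than $1/3$ apart when $k$ is large. The two laws of one observation are at total variation distance $1/n$. The two laws of the sample therefore have a common part of mass at least $(1-1/n)^n\ge1/4$, and the two probabilities of the event $\{d(\tilde J_n,J_n)\ge1/6\}$ add up to at least $1/4$. Averaging over independent fair bits $\omega_1,\omega_2,\dots$, we get for all large $k$
\[
\int\PP_\omega\big[d(\tilde J_{\nu_k},J_{\nu_k})\ge1/6\big]\,\mathrm d\omega\ge\frac18 .
\]
By the reverse Fatou lemma, the upper limit of the integrand is at least $1/8$ for some $\omega$. \qed

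\end{document}
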